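\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Projective geometry and general solution of reductions of arbitrary order of the two-dimensional Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reductions of the two-dimensional Dirac equation, and of its $N$-component version, that are defined by a differential operator of order $n$ taking eigenfunctions to adjoint eigenfunctions. Bogdanov and Ferapontov identified their geometry for $n=2,3$. We show that for all $n\ge2$ and all $N$ they are the Gauss--Codazzi equations of precisely those regular congruences of $(N-1)$-planes in $P^{Nn-1}$ whose middle osculating space is isotropic.

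We then describe the general local solution. Every solution of even order is a Wronskian transform of a solution of the Egorov equations, and every solution of odd order is a Wronskian transform of a solution of the Lam\'e equations. The congruence is recovered by quadratures. In the analytic case, operators with arbitrary leading terms lead back to the same two systems. We also show that for $N\ge3$ the congruences are not Pl\"ucker images of asymptotic nets.
\end{abstract}

\section{Introduction}

The Dirac equation
\begin{equation}
\p_x\Psi_2=\beta\Psi_1,\qquad \p_y\Psi_1=\gamma\Psi_2
\label{Dirac}
\end{equation}
is the case $N=2$, $\beta_{12}=\beta$, $\beta_{21}=\gamma$ of the linear problem for conjugate nets,
\begin{equation}
\p_i\Psi_j=\beta_{ij}\Psi_i,\qquad \p_k\beta_{ij}=\beta_{ik}\beta_{kj}.
\label{Darboux}
\end{equation}
Here the indices are distinct and there is no summation. Solutions $\Psi$ are called eigenfunctions, and solutions of $\p_i\Psi_j^*=\beta_{ji}\Psi_i^*$ are called adjoint eigenfunctions. Let us call a linear differential operator $D$ \emph{invariant} if it takes eigenfunctions to adjoint eigenfunctions. The existence of such an operator is a constraint on the potentials.

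Schief \cite{Schief} and Bogdanov and Ferapontov \cite{BF} considered invariant operators of the form
\begin{equation}
\Psi_i^*=c_i\p_i^n\Psi_i+\text{terms of lower order}.
\label{order}
\end{equation}
For $n=0$ and $n=1$ one obtains the Egorov and the Lam\'e equations,
\begin{gather}
c_i\beta_{ji}=c_j\beta_{ij},
\label{Egorov}\\
c_i\p_i\beta_{ji}+c_j\p_j\beta_{ij}+\sum_{k\ne i,j}c_k\beta_{ik}\beta_{jk}=0,
\label{Lame}
\end{gather}
always taken together with (\ref{Darboux}). In the setting of the KP hierarchy and the dressing method, constraints of this type appear in \cite{DJKM,Zakharov,ZM}. A related family was studied more recently in \cite{BX}.

It was shown in \cite{BF} that the order $n=2$ describes congruences in a linear complex, and $n=3$ describes isotropic congruences in a quadric. For general $n$, that paper starts from a reduced point of the Grassmannian and derives the operator, its kernel and a recursion for a generating form. As far as we know, the class of congruences has not been identified for $n\ge4$, and the general solution has not been described. We do both, without assuming that the potentials come from the Grassmannian.

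Put $m=\lfloor n/2\rfloor$. After writing the reduction equations in closed form in section 2, we prove in section 3 that they correspond one-to-one to regular congruences in $P^{Nn-1}$ whose osculating space of order $m-1$ is isotropic. The bilinear form is symmetric for odd $n$ and skew for even $n$. The same section settles the direct form of a question on Pl\"ucker images raised in \cite{BF}.

Our main result, proved in section 4, is that all these geometries come from (\ref{Egorov}) and (\ref{Lame}). Take a solution of (\ref{Egorov}) if $n$ is even, or of (\ref{Lame}) if $n$ is odd. Arrange $Nm$ of its adjoint eigenfunctions into row vectors $\bH_1,\dots,\bH_N$. Let $\Delta\neq0$ be the determinant with rows $\p_k^p\bH_k$, $0\le p<m$, and let $\Delta_{ij}$ be obtained by replacing the row $\p_j^{m-1}\bH_j$ with $\p_i^m\bH_i$. Then
\begin{equation}
\beta_{ij}=-\Delta_{ij}/\Delta
\label{Wronski}
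\end{equation}
solves the reduction equations of order $n$. Up to a rescaling of the $\Psi_i$, \emph{every} solution has this form near every point. In section 5 we drop the assumption (\ref{order}) and classify all invariant operators near generic points.

Several of our tools are known. In one variable, the relation between self-adjoint operators and self-polar flags belongs to the theory of opers \cite{BD}, with a matrix version in \cite{BSY}. The factorisation of a self-adjoint ordinary operator through an isotropic space of solutions is classical \cite{Coppel}. Determinants like (\ref{Wronski}) were found by Liu and Ma\~nas \cite{LM} for iterated Levy transformations of the unreduced system. What we add is that these constructions are compatible with all $N$ variables and exhaust the reductions. The background material is collected in two appendices.

All statements are local. Functions are real and smooth, and in section 5 analytic.

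\section{Reduction equations of arbitrary order}

In operator identities juxtaposition means composition. We write $K(u)$ for the result of applying $K$ to a function, $\p_i(K)$ for $K$ with differentiated coefficients, $K^\dagger$ for the formal adjoint and $K_+$ for the differential part.

\subsection{Two-component case}

Let $L_1=c_1\p_x^n+\dots$ and $L_2=c_2\p_y^n+\dots$ be scalar ordinary differential operators with $L_i^\dagger=(-1)^nL_i$. By Proposition \ref{P1} below, the reduction of order $n$ of (\ref{Dirac}) is the system
\begin{equation}
\begin{gathered}
L_1(\gamma)=(-1)^nL_2(\beta),\\
\p_y(L_1)=(\beta\p_x^{-1}\gamma L_1-L_1\gamma\p_x^{-1}\beta)_+,\\
\p_x(L_2)=(\gamma\p_y^{-1}\beta L_2-L_2\beta\p_y^{-1}\gamma)_+.
\end{gathered}
\label{red2}
\end{equation}
For example, if $n=4$ and $L_1=c_1(\p_x^4-\p_xu\p_x-v)$, the second line reads
\begin{align*}
u_y&=5\beta\gamma_x+3\gamma\beta_x,\\
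v_y&=5\beta\gamma_{xxx}+6\beta_x\gamma_{xx}+4\beta_{xx}\gamma_x+\beta_{xxx}\gamma-2u\beta\gamma_x-(u\beta\gamma)_x.
\end{align*}

\subsection{$N$-component case}

By Darboux's existence theorem \cite{Darboux}, the values $\p_i^p\Psi_i$ of an eigenfunction at a point are arbitrary. They determine all other derivatives. Hence every differential operator acts on eigenfunctions as $(D\Psi)_i=\sum_pK_{ip}\Psi_p$, with unique scalar operators $K_{ip}$ in $\p_p$.

We also use a matrix form. Put $\p=\p_1+\dots+\p_N$. Let $E_i$ be the diagonal matrix units, and let $\Gamma$ have entries $\Gamma_{ji}=\beta_{ij}$, $\Gamma_{ii}=0$. The linear problem and its adjoint become
$$
\p_i\Psi=A_i\Psi,\qquad \p_i\Psi^*=-A_i^\dagger\Psi^*,\qquad A_i=E_i\p+[\Gamma,E_i].
$$
Since $\p^p\Psi_i-\p_i^p\Psi_i$ has order less than $p$, we can write $D$ uniquely as a matrix operator in $\p$. It is invariant if and only if
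\begin{equation}
\p_i(D)+A_i^\dagger D+DA_i=0,\qquad i=1,\dots,N.
\label{I}
\end{equation}
This condition is preserved by $D\mapsto D^\dagger$.

For a scalar operator $L_p$ in $\p_p$, let $S_p(u,v)=(\p_p^{-1}uL_p)_+(v)$ be its Lagrange concomitant, so that $\p_pS_p(u,v)=uL_p(v)-vL_p^\dagger(u)$.

\begin{proposition}\label{P1}
The invariant operators are exactly the operators
\begin{equation}
(D\Psi)_i=L_i\Psi_i+\sum_{p\ne i}S_p(\beta_{ip},\Psi_p)
\label{DL}
\end{equation}
for which, for all $i\ne j$,
\begin{gather}
\p_j(L_i)=(\beta_{ij}\p_i^{-1}\beta_{ji}L_i-L_i\beta_{ji}\p_i^{-1}\beta_{ij})_+,
\label{G1}\\
L_i(\beta_{ji})-L_j^\dagger(\beta_{ij})+\sum_{p\ne i,j}S_p(\beta_{ip},\beta_{jp})=0.
\label{G2}
\end{gather}
The operator $D^\dagger$ corresponds to $L_1^\dagger,\dots,L_N^\dagger$.
\end{proposition}

\begin{proof}
Let $K$ be an operator in $\p_p$ and $j\ne p$. Dividing $K\beta_{jp}$ by $\p_p$ on the right gives
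\begin{equation}
\p_j(K\Psi_p)=\big[\p_j(K)+(K\beta_{jp}\p_p^{-1})_+\beta_{pj}\big]\Psi_p+K(\beta_{jp})\Psi_j.
\label{div}
\end{equation}
Substitute this into $\p_j(D\Psi)_i=\beta_{ij}(D\Psi)_j$ and put $L_j=K_{jj}$. The terms in $\Psi_j$ give
$$
\beta_{ij}L_j=\p_jK_{ij}+\sum_{p\ne j}K_{ip}(\beta_{jp}).
$$
Since $uL_j=\p_j(\p_j^{-1}uL_j)_++L_j^\dagger(u)$, these relations are equivalent to (\ref{DL}) and (\ref{G2}). The terms in $\Psi_i$ give (\ref{G1}).

It remains to check the terms in $\Psi_p$ with $p\ne i,j$. Suppose that $\p_j\Phi_p=\beta_{jp}\Phi_j$ and $\p_p\Phi_j=\beta_{pj}\Phi_p$, and put $K=(\p_p^{-1}\Phi_pL_p)_+$. From (\ref{G1}) and $\p_p^{-1}\Phi_p\beta_{pj}\p_p^{-1}=\Phi_j\p_p^{-1}-\p_p^{-1}\Phi_j$ we get
\begin{equation}
\p_j(K)+(K\beta_{jp}\p_p^{-1})_+\beta_{pj}=\Phi_j(\p_p^{-1}\beta_{jp}L_p)_+.
\label{aux}
\end{equation}
For $\Phi_p=\beta_{ip}$, $\Phi_j=\beta_{ij}$ this is the required equation.

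Now let $\Phi$ be an eigenfunction and put $S=\sum_pS_p(\Phi_p,\Psi_p)$. Replacing $L_p$ by $L_p^\dagger$ changes $S_p(u,v)$ to $-S_p(v,u)$. So (\ref{div}) and (\ref{aux}) give
$$
\p_jS=\Phi_j(D\Psi)_j-\Psi_j(D'\Phi)_j,
$$
where $D'$ is given by (\ref{DL}) with the operators $L_i^\dagger$. Summing over $j$ shows that $D'=D^\dagger$.
\end{proof}

Thus an invariant operator of order $n$ has a diagonal leading coefficient $C=\diag(c_i)$, and $c_i=c_i(x_i)$ by (\ref{G1}). The operator $\frac12(D+(-1)^nD^\dagger)$ is invariant and has the same leading coefficient. We therefore lose no potentials by defining a \emph{reduction of order $n$} to be an invariant operator
$$
D=C\p^n+\dots,\qquad \det C\ne0,\qquad D^\dagger=(-1)^nD.
$$
The rescaling $\Psi_i\to h_i(x_i)\Psi_i$ changes $c_i$ to $c_i/h_i^2$, so we can arrange $c_i=\pm1$. For constant $c_i$ and $n=0,1$, equations (\ref{G1}), (\ref{G2}) reduce to (\ref{Egorov}), (\ref{Lame}). For $n=2,3$ they are the $N$-component equations of \cite{BF}.

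\section{Reductions of order $n$ and isotropic congruences in $P^{Nn-1}$}

\subsection{Two-component case}

Consider a line congruence in $P^{2n-1}$ with focal surfaces $\bPsi_1,\bPsi_2$ satisfying (\ref{Dirac}). Its osculating space $\Pi_p$ is spanned by $\p_x^q\bPsi_1$ and $\p_y^q\bPsi_2$, $q\le p$. Theorem \ref{T1} says that (\ref{red2}) governs exactly the regular congruences for which $\Pi_{m-1}$ is isotropic.

For $n=2,3$ this is a condition on the line $\Pi_0$, as in \cite{BF}. For $n=4$ it says that the projective $3$-spaces $\Pi_1\subset P^7$ are Lagrangian. For $n=5$ it says that the $3$-spaces $\Pi_1\subset P^9$ lie on a quadric.

\subsection{$N$-component case}

Let $n\ge2$ and $\dim V=Nn$. A \emph{regular congruence} in $P(V)$ is a family of subspaces $\Pi_0=\operatorname{span}(\bPsi_1,\dots,\bPsi_N)$, depending on $x_1,\dots,x_N$, such that $\p_i\bPsi_j\in\Pi_0$ for $i\ne j$ and the vectors $\p_i^p\bPsi_i$, $0\le p<n$, form a basis of $V$.

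This definition depends only on the focal points $[\bPsi_i]$, and the vectors can be normalised to satisfy (\ref{Darboux}). Indeed, for distinct $i,j,k$, comparing $\p_k\p_i\bPsi_j$ with $\p_i\p_k\bPsi_j$ modulo $\Pi_0$ gives $\p_i\bPsi_j=\beta_{ij}\bPsi_i+a_{ij}\bPsi_j$. The coefficients of $\bPsi_j$ then give $\p_ka_{ij}=\p_ia_{kj}$, so a rescaling removes the $a_{ij}$. We always use this normalisation, which is unique up to factors $h_i(x_i)$.

Let $\Pi_p$ be spanned by the derivatives of the $\bPsi_i$ of order at most $p$. Give $V$ a nondegenerate bilinear form, symmetric for odd $n$ and skew for even $n$. We call a regular congruence \emph{isotropic} if the form vanishes on $\Pi_{m-1}$.

Choose a basis of $V$. Let $X$ be the $N\times Nn$ matrix with rows $\bPsi_i$, let $g$ be the matrix of the form, and put
$$
\G=Xg\p^{-1}X^t,\qquad M_{pq}=\p^p(X)\,g\,\p^q(X)^t.
$$

\begin{theorem}\label{T1}
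The formula $D=\G^{-1}$ gives a one-to-one correspondence between normalised isotropic congruences, up to isometry of $V$, and pairs consisting of potentials and a reduction $D$ of order $n$. The columns of $X$ form a basis of the eigenfunctions annihilated by $D$, and
\begin{equation}
M_{pq}=0\quad(p+q<n-1),\qquad M_{pq}=(-1)^qC^{-1}\quad(p+q=n-1).
\label{Gram}
\end{equation}
In particular, the osculating flag is self-polar: $\Pi_p^\perp=\Pi_{n-2-p}$.
\end{theorem}

\begin{proof}
Suppose that the columns of $X$ are eigenfunctions and $\p(g)=0$. From $A_iX=\p_i(X)+E_iX\p$ and its adjoint we obtain
\begin{equation}
A_i\G+\G A_i^\dagger-\p_i(\G)=[E_i,M_{00}]-X\p_i(g)\p^{-1}X^t.
\label{key}
\end{equation}
If $\G$ is invertible, the left side vanishes exactly when $\G^{-1}$ satisfies (\ref{I}).

\emph{From the congruence to the operator.} We have $M_{pq}=0$ for $p,q<m$. By rule (A1) of Appendix A, $M_{pq}=0$ for $p+q\le2m-2$, so $\G$ has order at most $-2m$. Both sides of (\ref{key}) vanish, and the top term shows that the leading coefficient of $\G$ is diagonal.

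Also $\G^\dagger=(-1)^n\G$. If $n=2m+1$, the coefficient of $\p^{-2m}$ is therefore both diagonal and skew, hence zero. For either parity $\G$ has order at most $-n$, and $M_{pq}=0$ for $p+q<n-1$.

The Gram matrix $(M_{pq})_{p,q<n}$ is invertible and block anti-triangular. So the leading coefficient $M_{n-1,0}$ of $\G$ is invertible. Calling it $C^{-1}$, we have (\ref{Gram}). Let $T_X$ be the monic operator of order $n$ with $T_X(X)=0$. By (A2), $T_X\G$ is differential. It has order zero, so it equals $C^{-1}$. Thus $\G^{-1}=CT_X$ is a reduction of order $n$.

\emph{From the operator to the congruence.} For a row $K$ of operators in $\p$, put
$$
\nabla_iK=\p_i(K)+KA_i,
$$
so that $\p_i(K\Psi)=(\nabla_iK)\Psi$ for all eigenfunctions. The $\nabla_i$ commute, and by (\ref{I}) they preserve the left multiples of $D$. They define a flat connection on the quotient, which has rank $Nn$. By the Frobenius theorem there is a unique eigenfunction with $D\Psi=0$ and prescribed values $\p^p\Psi$, $p<n$, at a point. A basis of these solutions gives a regular congruence $X$, and $D=CT_X$.

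By (A4), $D^{-1}=X\p^{-1}F^t$ with $D^\dagger(F)=0$. Since $D^\dagger=\pm D$, we have $F=Xg^t$ with $\p(g)=0$. The left side of (\ref{key}) vanishes. The negative part of the right side and (A3) then give $X\p_i(g)=0$. Applying powers of $\p$, we find that $g$ is constant.

By (A3), $g$ is determined by $D$ and $X$, and the symmetry of $D$ gives $g^t=(-1)^{n-1}g$. Finally, $\G=C^{-1}\p^{-n}+\dots$ gives (\ref{Gram}). Hence $g$ is nondegenerate and $\Pi_{m-1}$ is isotropic.
\end{proof}

Equations (\ref{Darboux}), (\ref{G1}), (\ref{G2}) with $L_i^\dagger=(-1)^nL_i$ are therefore the Gauss--Codazzi equations of isotropic congruences.

\subsection{Pl\"ucker images}

For $N=2$, $n=3$ and $c_1=-c_2$, the two focal surfaces are the Pl\"ucker images of the asymptotic tangents of a surface in $P^3$. It is asked in \cite[section 3.2]{BF} whether the case $N\ge3$ is related to an $N$-dimensional submanifold with a holonomic asymptotic net. The direct analogue does not exist.

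\begin{proposition}
Let $N\ge3$. Suppose that linearly independent bivectors $\bPsi_i=\br\wedge\ba_i\in\Lambda^2\mathbb{R}^d$ satisfy (\ref{Darboux}). Then the point $[\br]$ is constant. In particular, the $\bPsi_i$ cannot represent the tangent lines of a net on an $N$-dimensional submanifold.
\end{proposition}

\begin{proof}
The wedge product of (\ref{Darboux}) with $\br$ gives $\br\wedge\p_i\br\wedge\ba_j=0$ for all $j\ne i$. There are at least two such $j$, and $\br,\ba_1,\dots,\ba_N$ are independent. Hence $\p_i\br$ is proportional to $\br$.
\end{proof}

The next section shows what takes the place of the submanifold: for $n=3$ the congruence is built from $N$ Combescure-related orthogonal coordinate systems.

\section{General solution in terms of the Egorov and Lam\'e equations}

\subsection{Two-component case}

For $N=2$ and $c_i=\epsilon_i=\pm1$, the general solutions of (\ref{Egorov}) and (\ref{Lame}) are, respectively,
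$$
(b_{12},b_{21})=(\epsilon_1q,\ \epsilon_2q),\qquad (b_{12},b_{21})=(\epsilon_1q_x,\ -\epsilon_2q_y),
$$
with an arbitrary function $q(x,y)$. Theorem \ref{T2} thus linearises (\ref{red2}) for every $n$. One chooses $q$, takes $2m$ solutions of
$$
\p_x\bH_2=b_{21}\bH_1,\qquad \p_y\bH_1=b_{12}\bH_2,
$$
and forms (\ref{Wronski}). For example, $q=0$, $\bH_1=(1,x,\dots,x^{2m-1})$ and $\bH_2=(1,y,\dots,y^{2m-1})$ give $\beta=-\gamma=(-1)^{m-1}m/(x-y)$. For $n=4$ the equations of section 2.1 then hold with $u=16/(x-y)^2$ and $v=-40/(x-y)^4$, and $L_1(\gamma)=0$.

\subsection{$N$-component case}

Fix $\epsilon=\diag(\epsilon_i)$, $\epsilon_i=\pm1$. Let $b_{ij}$ solve the Egorov equations if $n$ is even, and the Lam\'e equations if $n$ is odd, with constants $\epsilon_i$. Let $D_0$ be the corresponding reduction of order $0$ or $1$.

In the even case $D_0=\epsilon$. In the odd case recall that the Lam\'e equations are equivalent to the existence of an orthonormal frame, that is, an $N\times N$ matrix $e$ with rows $\bfe_i$ such that
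$$
\p_i\bfe_j=b_{ij}\bfe_i,\qquad e\,\epsilon\,e^t=\epsilon.
$$
Differentiating the last relation gives $D_0(e)=0$, so $D_0=\epsilon e\p e^{-1}$.

Let $H$ be an $N\times Nm$ matrix whose rows satisfy $\p_i\bH_j=b_{ji}\bH_i$ and $\Delta\ne0$. Let $Y=H^\vee$ be its dual in the sense of (A4). The rows of $Y$ are determined by
\begin{equation}
\bY_j\cdot\p_k^p\bH_k=\delta_{jk}\delta_{p,m-1},\qquad 0\le p<m.
\label{dual}
\end{equation}

\begin{lemma}\label{L1}
For any potentials $b$ satisfying (\ref{Darboux}) and any such $H$, we have $\p_i\bY_j=\beta_{ij}\bY_i$ with $\beta_{ij}=-\bY_j\cdot\p_i^m\bH_i=-\Delta_{ij}/\Delta$.
\end{lemma}

\begin{proof}
For $i\ne j$, (\ref{dual}) gives $\p_i\bY_j\cdot\p_k^p\bH_k=-\bY_j\cdot\p_i\p_k^p\bH_k$. If $k\ne i$, the vector $\p_i\p_k^p\bH_k$ is a combination of $\bH_i$ and of $\p_k^q\bH_k$ with $q<p$, so the product vanishes. If $k=i$, it vanishes unless $p=m-1$. This proves the first formula, and the second is Cramer's rule.
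\end{proof}

Write vectors of $V$ as rows $(y,v,z)$, where $y,z\in\mathbb{R}^{Nm}$, and $v\in\mathbb{R}^N$ is present only for odd $n$. The form is
\begin{equation}
\langle(y,v,z),(y',v',z')\rangle=yz'^{\,t}+v\epsilon v'^{\,t}+(-1)^{n-1}zy'^{\,t}.
\label{Witt}
\end{equation}
For even $n$ put
\begin{equation}
d\Omega=\sum_i\epsilon_i\bH_i^t\bH_i\,dx_i,\qquad \Omega=\Omega^t,\qquad \bPsi_i=(\bY_i,\ \bY_i\Omega).
\label{even}
\end{equation}
For odd $n$ put
\begin{equation}
\begin{gathered}
dR=\sum_i\bH_i^t\bfe_i\,dx_i,\qquad d\Omega=-dR\,\epsilon R^t,\qquad \Omega+\Omega^t+R\epsilon R^t=0,\\
\bPsi_i=(\bY_i,\ \bY_iR,\ \bY_i\Omega).
\end{gathered}
\label{odd}
\end{equation}
The algebraic conditions on $\Omega$ only restrict the constants of integration. The rows of $R$ are Combescure-related orthogonal nets, and potentials like $\Omega$ are familiar from vectorial Ribaucour transformations \cite{LM2}.

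\begin{theorem}\label{T2}
Let $n\ge2$. Formulae (\ref{even}), (\ref{odd}) define an isotropic congruence in $P^{Nn-1}$, with potentials (\ref{Wronski}) and $c_i=(-1)^m\epsilon_i$. Its operator is
\begin{equation}
D=T^\dagger D_0T,
\label{factor}
\end{equation}
where $T$ is the monic operator of order $m$ with $T(Y)=0$. The operator $T$ takes eigenfunctions of $\beta$ to eigenfunctions of $b$.

Conversely, every isotropic congruence normalised by $c_i=\pm1$ is obtained in this way near each of its points.
\end{theorem}

\begin{proof}
\emph{The construction.} Write $Z=\Omega$ or $Z=(R,\Omega)$. In both cases
\begin{equation}
X=Y(1,Z),\qquad dZ=\sum_i\bH_i^t\bff_i\,dx_i,
\label{graph}
\end{equation}
where $\bff_i=\epsilon_i\bH_i$ or $\bff_i=(\bfe_i,-\bfe_i\epsilon R^t)$. These rows satisfy $\p_i\bff_j=b_{ij}\bff_i$. In the even case this is the Egorov condition, and in the odd case it follows from $\bfe_j\epsilon\bfe_i^t=0$. The pairing of an eigenfunction with an adjoint eigenfunction is a closed $1$-form, so $R$ and $\Omega$ exist.

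The conditions on $\Omega$ say that the graph $\{y(1,Z)\}$ is isotropic. Since $\bY_j\cdot\bH_i=0$ for $i\ne j$, Lemma \ref{L1} gives $\p_i\bPsi_j=\beta_{ij}\bPsi_i$. Let $f$ be the matrix with rows $\bff_i$. From $\p(Z)=H^tf$ and (A4),
\begin{equation}
\begin{gathered}
\p^p(X)=\p^p(Y)(1,Z)\quad(p<m),\\
\p^m(X)=\p^m(Y)(1,Z)+(-1)^{m-1}(0,f).
\end{gathered}
\label{jets}
\end{equation}
So $\Pi_{m-1}$ is the graph. For even $n$, (\ref{jets}) gives $M_{m,m-1}=-\epsilon$. For odd $n$ the rows of $(0,f)$ are orthogonal to the graph, so $M_{m,m-1}=0$ and $M_{mm}=e\epsilon e^t=\epsilon$. By (A1), relations (\ref{Gram}) hold with $C=(-1)^m\epsilon$. The Gram matrix is then invertible, so the congruence is regular.

\emph{The factorisation.} By (\ref{jets}), $T(X)=(-1)^{m-1}(0,f)$. The operator $\p_i(T)+TA_i-A_i^bT$, where $A_i^b$ is built from $b$, therefore annihilates $X$. Its order is at most $m<n$, so it is zero. Thus $T$ intertwines the two linear problems.

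Next, $D_0(f)$ equals $H$ in the even case and $(0,-H)$ in the odd case, and $T^\dagger(H)=0$ by (A4). So both sides of (\ref{factor}) annihilate $X$. They have the same order $n$ and the same leading coefficient, and hence coincide.

\emph{The converse.} Fix a point $x^0$ and put $\epsilon=(-1)^mC$. For odd $n$, (\ref{Gram}) shows that the form on $\Pi_{m-1}^\perp/\Pi_{m-1}=\Pi_m/\Pi_{m-1}$ has matrix $\epsilon$. For either parity we can therefore choose coordinates (\ref{Witt}) in which $\Pi_{m-1}(x^0)$ is the $y$-space. Near $x^0$ the space $\Pi_{m-1}$ is an isotropic graph, and $X=Y(1,Z)$.

The rows of $Y$ satisfy (\ref{Darboux}), and the vectors $\p_j^p\bY_j$, $p<m$, form a basis. Put $H=(-1)^{m-1}Y^\vee$, so that $Y=H^\vee$. Lemma \ref{L1}, applied to $Y$ in place of $H$, gives $\p_i\bH_j=b_{ji}\bH_i$ for some functions $b_{ij}$. They satisfy the compatibility conditions (\ref{Darboux}) because the $\bH_i$ are independent.

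For $p<m$ and $(j,p)\ne(i,m-1)$, both $\p_j^p\bPsi_j$ and its $x_i$-derivative lie in the graph. Hence $(\p_j^p\bY_j)\,\p_iZ=0$. These $Nm-1$ vectors span the annihilator of $\bH_i$, so $\p_iZ=\bH_i^t\bff_i$ for some rows $\bff_i$. The identity $\p_i\p_jZ=\p_j\p_iZ$ gives $\p_i\bff_j=b_{ij}\bff_i$. We have recovered (\ref{graph}), and with it (\ref{jets}).

If $n$ is even, $Z=\Omega$ is symmetric, so $\bff_i=\kappa_i\bH_i$. Now (\ref{jets}) gives $M_{m,m-1}=-\diag(\kappa_i)$, and (\ref{Gram}) gives $\kappa_i=\epsilon_i$. The equations for $\bff_i$ and $\bH_i$ together are the Egorov condition on $b$.

If $n$ is odd, write $\bff_i=(\bfe_i,\mathbf{w}_i)$. The relation $\Pi_m\perp\Pi_{m-1}$ gives $\mathbf{w}_i=-\bfe_i\epsilon R^t$, and $M_{mm}=\epsilon$ gives $e\epsilon e^t=\epsilon$. So $b$ solves the Lam\'e equations, and (\ref{odd}) holds.
\end{proof}

The proof shows that a normalised congruence determines $b$ and $H$ once coordinates in $V$ are chosen, that is, up to finitely many constants. Local solutions of the Egorov and Lam\'e systems depend on $N(N-1)/2$ functions of two variables \cite{Darboux,Zakharov}. Hence \emph{the general solution of the reduction of any order depends on $N(N-1)/2$ functions of two variables.} Passing from order $0$ or $1$ to order $n$ adds only the $N^2m$ functions of one variable that specify $H$.

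\section{Operators with arbitrary leading terms}

We now drop (\ref{order}). The components of $D$ may have different orders, and $D$ need not be invertible. Every invariant operator is the sum of a symmetric and a skew invariant operator, so we assume $D^\dagger=\pm D$.

In this section all data are analytic on a connected domain. Let $\mathcal K$ be the field of meromorphic functions. Ranks are taken over the skew field $\mathcal K((\p^{-1}))$, and $\deg$ is the degree of the Dieudonn\'e determinant (Appendix A).

A \emph{Darboux transformation} is a differential operator $T$ of rank $N$ that takes eigenfunctions of $\beta$ to eigenfunctions of some $\tilde\beta$, so that $\p_i(T)+TA_i=\tilde A_iT$. If $D=T^\dagger\tilde DT$, then $D$ satisfies (\ref{I}) for $\beta$ exactly when $\tilde D$ does for $\tilde\beta$. Two pairs of potentials and invariant differential operators are \emph{equivalent} if a finite chain of such relations, in either direction, joins them.

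\begin{theorem}\label{T3}
Let $D=\pm D^\dagger$ be an invariant differential operator of rank $r>0$. The following holds near each point of a dense open set.

(i) If $r=N$, then $(\beta,D)$ is equivalent to a solution of the Egorov equations (sign $+$) or the Lam\'e equations (sign $-$), with its operator $D_0$.

(ii) If $r<N$, then $(\beta,D)$ is equivalent to a pair in which, for a set $J$ of $r$ indices,
$$
\beta_{kj}=0\quad(j\in J,\ k\notin J),\qquad D=\diag(D_J,0).
$$
The components $\Psi_j$, $j\in J$, form a closed system in $r$ variables, and (i) applies to this system and $D_J$.
\end{theorem}

\begin{proof}
It is enough to prove the claim on some open subset of any given open set. We therefore shrink the domain freely to avoid zeros and poles.

(i) Let $n$ be the order of $D$. Its leading coefficient is diagonal, so $D^\dagger=(-1)^nD$. Suppose that $c_k\equiv0$. Then row $k$ and column $k$ of $D$ have order at most $n-1$. By symmetry, $D_{kk}$ has order at most $n-2$.

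Let $T$ be a Levy transformation of the adjoint system in direction $k$ (Appendix B). Then $T^\dagger$ is a Darboux transformation from some $\hat\beta$ to $\beta$, and $\hat D=TDT^\dagger$ is invariant for $\hat\beta$. The only entry of $T$ of positive order is $T_{kk}$, which has order one. Hence $\hat D$ has order at most $n$, while $\deg\hat D=\deg D+2$.

The degree cannot exceed $Nn$, so after finitely many steps no $c_k$ vanishes identically. Rescale so that $c_i=\pm1$. If $n\le1$ we are done. Otherwise apply Theorems \ref{T1} and \ref{T2}, whose proofs are valid for every $N\ge1$.

(ii) Consider the left $\mathcal K[\p]$-module of differential rows that lie in the row space of $D$. The quotient of $\mathcal K[\p]^N$ by it is torsion free, hence free. So the module has a basis given by the rows of an $r\times N$ matrix $B$ with a differential right inverse $B^+$. Then $D=DB^+B$, and by symmetry
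$$
D=B^\dagger D'B,\qquad D'=(B^+)^\dagger DB^+.
$$
By (\ref{I}) the row space is preserved by the $\nabla_i$. Thus $\nabla_iB=F_iB$ with differential operators $F_i$.

Choose the set $J$ of $r$ columns for which $\deg B_J$ is largest, and write $B=B_J(1,Q)$. Replacing column $j$ of $B_J$ by column $k$ of $B$ changes the degree by the order of $Q_{jk}$. So $Q$ has order at most $0$.

For $k\notin J$ we have $\nabla_k(1,Q)=F_k'(1,Q)$, where $F_k'$ is the $J$-block of the left side and has order at most $0$. The terms of order one then show that $Q$ has order at most $-1$. We argue by induction on $\deg B_J$, using only that $Q$ has order at most $0$.

If $\deg B_J=0$, then $B_J^{-1}$ is differential. So $Q$ is differential of negative order, that is, $Q=0$. Then $D=\diag(D_J,0)$, and $\nabla_k(1,0)=F_k'(1,0)$ gives $\beta_{kj}=0$. By (\ref{Darboux}) and (\ref{I}), the potentials with both indices in $J$ and the operator $D_J$ are independent of $x_k$. The $J$-block of (\ref{I}) says that $D_J$ is invariant for the subsystem.

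If $\deg B_J>0$, the equation $B_J(\theta_J)=0$ has a nonzero solution on a generic line $\ell$ tangent to $\p$. Set the other components of $\theta$ equal to zero on $\ell$. By the Cauchy--Kovalevskaya theorem for the compatible system $\p_i\theta=A_i\theta$, these data extend to an eigenfunction. The function $w=B(\theta)$ satisfies $\p_iw=F_i(w)$ and vanishes on $\ell$, so $w=0$.

Choose $j\in J$ with $\theta_j\ne0$, and let $T$ be the Levy transformation given by $\theta$ in direction $j$. By Appendix B, $\tilde B=BT^{-1}$ is differential. So $D=T^\dagger\tilde DT$ with the differential operator $\tilde D=\tilde B^\dagger D'\tilde B$. The matrix $\tilde B$ has the right inverse $TB^+$, so it plays the role of $B$ for $\tilde D$.

Let $\Lambda$ be as in Appendix B. The form of the leading coefficient of $\Lambda^{-1}T$ gives
$$
(1,Q)(\Lambda^{-1}T)^{-1}=(U,Q'),
$$
where $U$ has order $0$ with invertible leading coefficient, and $Q'$ has order at most $-1$. Hence $\tilde B=B_J(U\Lambda_J^{-1},Q')$. It follows that $\deg\tilde B_J=\deg B_J-1$ and that $\tilde Q=\Lambda_JU^{-1}Q'$ has order at most $0$. This completes the induction.
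\end{proof}

\section{Appendix A: pseudo-differential operators}

We recall some standard facts. For matrix functions $X,F$ of the same size, put $M_{pq}=\p^p(X)\p^q(F)^t$. Then
$$
X\p^{-1}F^t=\sum_{q\ge0}(-1)^qM_{0q}\p^{-q-1}.
$$

(A1) If $M_{pq}=0$ for all $p+q<s$, then the matrices $(-1)^qM_{pq}$ with $p+q=s$ coincide. This follows from $\p(M_{pq})=M_{p+1,q}+M_{p,q+1}$.

(A2) For a differential operator $K$, the negative part of $KX\p^{-1}F^t$ is $K(X)\p^{-1}F^t$.

Now let $X$ be $N\times Nk$, and suppose that the rows of $X,\p(X),\dots,\p^{k-1}(X)$ are independent. There is then a unique monic operator $T_X$ of order $k$ with $T_X(X)=0$.

(A3) If $X\p^{-1}F^t=0$ or $F\p^{-1}X^t=0$, then $F=0$. The two equations are adjoint up to sign, and by (A1) the first gives $\p^p(X)F^t=0$ for all $p$.

(A4) Define $X^\vee$ by $\p^p(X)(X^\vee)^t=\delta_{p,k-1}I$ for $p<k$. By (A1), $\p^p(X)\p^q(X^\vee)^t$ vanishes for $p+q<k-1$ and equals $(-1)^qI$ for $p+q=k-1$. So $X^\vee$ satisfies the same independence condition, and $X^{\vee\vee}=(-1)^{k-1}X$. Moreover,
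$$
T_X^{-1}=X\p^{-1}(X^\vee)^t,\qquad T_X^\dagger(X^\vee)=0.
$$
The first formula follows from (A2) by comparing orders. The second follows from its adjoint by (A2) and (A3).

In section 5 we use the following properties of the degree of the Dieudonn\'e determinant \cite[section 4]{CDK}. It is finite exactly for invertible matrices, is additive on products, and is unchanged by taking adjoints. For a triangular matrix it is the sum of the orders of the diagonal entries. For an $N\times N$ matrix of order $n$ it is at most $Nn$, with equality if the leading coefficient is invertible.

A differential matrix can be made triangular by differential row operations. So an invertible differential matrix either has degree zero and a differential inverse, or has positive degree and a nonzero local solution near a generic point.

\section{Appendix B: Levy transformations}

Let $\theta$ be an eigenfunction with $\theta_j\ne0$, and put $u=\Psi_j/\theta_j$. The Levy transformation in direction $j$ (see \cite{LM}) is the operator $\tilde\Psi=T\Psi$ given by
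$$
\tilde\Psi_j=\theta_j\p_ju,\qquad \tilde\Psi_l=\Psi_l-\theta_lu\quad(l\ne j).
$$
Using $\p_lu=\beta_{lj}\tilde\Psi_l/\theta_j$, one finds that $\tilde\Psi$ satisfies (\ref{Darboux}) with
$$
\tilde\beta_{jl}=-\frac{\theta_l}{\theta_j},\qquad
\tilde\beta_{lj}=\theta_j\p_j\frac{\beta_{lj}}{\theta_j},\qquad
\tilde\beta_{kl}=\beta_{kl}-\beta_{kj}\frac{\theta_l}{\theta_j}.
$$

Let $\Lambda$ be the identity matrix with its $j$-th diagonal entry replaced by $\p$. Since $\tilde\Psi_j=\theta_j\p u-\sum_{l\ne j}\beta_{lj}\tilde\Psi_l$, we have $T=U_2\Lambda U_1$ with invertible matrix functions $U_1,U_2$. Here $U_1\Psi$ has components $u$ and $\tilde\Psi_l$, so $U_1\theta$ is the $j$-th unit vector. It follows that $\deg T=1$, and that $BT^{-1}$ is differential for every differential operator $B$ with $B(\theta)=0$.

The only entry of $T$ of positive order is $T_{jj}=\p+\dots$. The operator $\Lambda^{-1}T$ has order zero. Its leading coefficient differs from the identity only by the entries $-\theta_l/\theta_j$, $l\neq j$, in column $j$.

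\begin{thebibliography}{99}

\bibitem{BD} Beilinson A. and Drinfeld V. Opers, \texttt{arXiv:math/0501398}.

\bibitem{BSY} Biswas I., Schaposnik L.P. and Yang M. Generalized B-opers, \texttt{arXiv:1911.11842}.

\bibitem{BF} Bogdanov L.V. and Ferapontov E.V. Projective differential geometry of higher reductions of the two-dimensional Dirac equation, \texttt{arXiv:nlin/0211040}.

\bibitem{BX} Bogdanov L.V. and Xue L. A class of reductions of the two-component KP hierarchy and the Hirota--Ohta system, \texttt{arXiv:2112.12759}.

\bibitem{CDK} Carpentier S., De Sole A. and Kac V.G. Some algebraic properties of differential operators, \texttt{arXiv:1201.1992}.

\bibitem{Coppel} Coppel W.A. \textit{Disconjugacy.} Lecture Notes in Math. \textbf{220}, Springer, 1971.

\bibitem{Darboux} Darboux G. \textit{Le\c cons sur les syst\`emes orthogonaux et les coordonn\'ees curvilignes.} Gauthier-Villars, Paris, 1910.

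\bibitem{DJKM} Date E., Jimbo M., Kashiwara M. and Miwa T. KP hierarchies of orthogonal and symplectic type. Transformation groups for soliton equations VI, \textit{J. Phys. Soc. Japan} \textbf{50} (1981) 3813--3818.

\bibitem{LM} Liu Q.P. and Ma\~nas M. Sequences of Levy transformations and multi-Wro\'nski determinant solutions of the Darboux system, \texttt{arXiv:dg-ga/9707013}.

\bibitem{LM2} Liu Q.P. and Ma\~nas M. Vectorial Ribaucour transformations for the Lam\'e equations, \textit{J. Phys. A} \textbf{31} (1998) L193--L200.

\bibitem{Schief} Schief W.K. On a $(2+1)$-dimensional Darboux system: integrable reductions, \textit{Inverse Problems} \textbf{10} (1994) 1185--1198.

\bibitem{Zakharov} Zakharov V.E. Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type. I, \textit{Duke Math. J.} \textbf{94} (1998) 103--139.

\bibitem{ZM} Zakharov V.E. and Manakov S.V. Reductions in systems integrated by the method of the inverse scattering problem, \textit{Dokl. Akad. Nauk} \textbf{360} (1998) 324--327.

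\end{thebibliography}
\end{document}
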